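\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\field}{k}
\newcommand{\M}{{\rm M}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{Euler forms for general modules over arbitrary finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quiver, the general dimensions of homomorphism and extension spaces,
and the existence of dense orbits, are governed by the Euler form. We extend
these results of Schofield and Kac to the $\tau$-regular components of the
module varieties of any finite-dimensional algebra $A$, after passing to
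large multiples of their weights. The Euler form is replaced by the Cartan
forms of certain finite-dimensional algebras which receive a homomorphism
from $A$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a finite-dimensional algebra over an algebraically closed
field $\field$ of any characteristic. Crawley-Boevey and Schr\"oer \cite{CBS}
proposed to study the irreducible components of the varieties
${\rm mod}_A^d(\field)$ of $A$-modules, taking as a model the theory of
general representations of quivers due to Kac \cite{K} and Schofield
\cite{S}. They proved that the canonical decomposition carries over, and
they asked for the general dimension of the spaces of homomorphisms and
extensions between two components.

For a quiver the answer is expressed by the Euler form. Schofield's formula
\cite{S}, Theorem 5.4, says that
\begin{equation}
\label{e:schofield}
{\rm ext}^1(\alpha,\beta) = \max_{\gamma}\, \{-\langle\alpha,\gamma\rangle\},
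\end{equation}
where $\gamma$ runs through the dimension vectors of quotients of a general
representation of dimension vector $\beta$. By Kac's work, the
representations of dimension vector $\alpha$ have no dense orbit exactly when
$\langle\gamma,\gamma\rangle\le 0$ for some term $\gamma$ of the canonical
decomposition of $\alpha$. For an algebra with relations, forms of this kind
normally give only estimates. The purpose of this paper is to show that they
give the exact answer if one is prepared to change the algebra.

We work with the components which come from projective presentations. A
\emph{weight} is an element $\theta$ of the Grothendieck group
$K_0({\rm proj}\,A)$. Write $\theta=[P_0]-[P_1]$, where the projective
modules $P_0$ and $P_1$ have no common summand. A \emph{presentation of
weight $\theta$} is a map $f:P_1\to P_0$. For a module $X$ we set
\[
\theta(X) = \dim\Hom_A(P_0,X)-\dim\Hom_A(P_1,X).
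\]
This is a linear function $\theta\cdot\udim X$ of the dimension vector. The
cokernels of the general presentations of weight $\theta$ are dense in an
irreducible component $C(\theta)$ of a module variety. By a theorem of
Plamondon \cite{P}, the components which arise are the \emph{$\tau$-regular},
or strongly reduced, components of Gei\ss, Leclerc and Schr\"oer \cite{GLS}.
They include every component which contains a module of projective dimension
at most one, so all components for the path algebra of an acyclic quiver.

Following Derksen and Fei \cite{DF}, given maps $f:P_1\to P_0$ and
$g:Q_1\to Q_0$ between projective modules, let $E(f,g)$ be the cokernel of
\begin{equation}
\label{e:E}
\begin{split}
\Hom_A(P_0,Q_0)\oplus\Hom_A(P_1,Q_1) &\longrightarrow \Hom_A(P_1,Q_0),\\
(u,v) &\longmapsto uf+gv.
\end{split}
\end{equation}
Let $e(\theta,\eta)$ be its minimal dimension for presentations $f,g$ of
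weights $\theta,\eta$. If $M=\Coker g$, there is an exact sequence
\begin{multline}
\label{e:four}
0\to\Hom_A(\Coker f,M)\to\Hom_A(P_0,M)\\
\to\Hom_A(P_1,M)\to E(f,g)\to 0.
\end{multline}
Thus the general dimension of homomorphisms is
\begin{equation}
\label{e:hom}
{\rm hom}_A(C(\theta),C(\eta)) = \theta(M)+e(\theta,\eta),
\end{equation}
with $M$ general in $C(\eta)$. The space $E(f,g)$ contains
${\rm Ext}^1_A(\Coker f,M)$, with equality if $f$ is injective.

For quivers, $e(m\theta,n\eta)=mn\,e(\theta,\eta)$ for all $m,n\ge 1$. This is
false in general, see \S\ref{s:skew}. Our first result says that the
irregularity is confined to small multiples.

\begin{Thm}
\label{th:quad}
For any weights $\theta=[P_0]-[P_1]$ and $\eta=[Q_0]-[Q_1]$ there is an
integer $e^\infty(\theta,\eta)\ge 0$ such that
\[
e(m\theta,n\eta)\ge mn\, e^\infty(\theta,\eta)
\]
for all $m,n\ge 1$, with equality if $m,n\ge c$, where
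\[
c=\dim\Hom_A(P_0,Q_0)+\dim\Hom_A(P_1,Q_1)+\dim\Hom_A(P_1,Q_0).
\]
\end{Thm}

To compute this integer, consider a homomorphism $A\to V$ to a
finite-dimensional algebra. It need be neither injective nor surjective, and
we allow $V=0$. We write $V/A$ for its cokernel. The Cartan form of $V$
induces a bilinear form on weights, with
\[
\langle [P],[Q]\rangle_V = \dim\Hom_V(P\otimes_A V,Q\otimes_A V).
\]
We call $V$ \emph{admissible} for $\theta$ if $\theta(X)\le 0$ for every right
$A$-submodule $X$ of $V$, and $\theta(Y)\ge 0$ for every quotient $Y$ of the
right $A$-module $V/A$. The following analogue of (\ref{e:schofield}) is our
main result.

\begin{Thm}
\label{th:main}
For any weights $\theta$ and $\eta$ we have
\[
e^\infty(\theta,\eta) = \max_V\, \{-\langle\theta,\eta\rangle_V\},
\]
where $V$ runs through the finite-dimensional algebras which are admissible
for $\theta$.
\end{Thm}

Quotients of $A$ do not suffice here, see \S\ref{s:A2}. The algebra which
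attains the maximum comes from a structure theorem for general modules. Any
module $M$ has a largest submodule $t_\theta M$ on which $\theta$ takes its
maximal value. We show that, for general $M$, passing to $M/t_\theta M$ is an
extension of scalars, after which the presentation of $M$ becomes a
resolution.

\begin{Thm}
\label{th:base}
For any weights $\theta$ and $\eta=[Q_0]-[Q_1]$ there is a
finite-dimensional algebra $V$, admissible for $\theta$, with the following
property. If $n$ is sufficiently large and $M$ is the cokernel of a general
map $g:Q_1^n\to Q_0^n$, then the action of $A$ on $M/t_\theta M$ extends to
$V$, and there is an exact sequence of $V$-modules
\[
0\longrightarrow Q_1^n\otimes_A V \xrightarrow{\ g\otimes 1\ }
Q_0^n\otimes_A V\longrightarrow M/t_\theta M\longrightarrow 0 .
\]
\end{Thm}

Note that $V$ does not depend on $n$ or $g$.

Now let $p(\theta)$ be the minimal dimension of $E(f,f)$ for presentations of
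weight $\theta$. This is the codimension of a general orbit of
${\rm Aut}(P_1)\times{\rm Aut}(P_0)$ in $\Hom_A(P_1,P_0)$, so it is the number
of parameters of the general module in $C(\theta)$. One says that $\theta$ is
\emph{rigid} if $p(\theta)=0$. Let $\theta_V$ denote the image of $\theta$ in
$K_0({\rm proj}\,V)$. The next result shows that, as for quivers, the absence
of a dense orbit is always detected by a quadratic form.

\begin{Thm}
\label{th:kac}
Let $\theta$ be a weight.
\begin{itemize}
\item[(i)] $\theta$ fails to be rigid if and only if there is a
finite-dimensional algebra $V$, admissible for $\theta$, with $\theta_V\ne 0$
and $\langle\theta,\theta\rangle_V\le 0$.
\item[(ii)] In this case $V$ can be chosen so that
$p(m\theta)=-m^2\langle\theta,\theta\rangle_V+O(m)$ as $m\to\infty$.
\end{itemize}
\end{Thm}

Along the way we obtain a duality between general submodules and general
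quotients. Let $\Delta(\eta)$ be the convex hull of the dimension vectors of
the quotients of a general module in $C(\eta)$. Let $\nabla(\theta)$ be the
convex hull of the dimension vectors of the submodules of $\Ker\nu f$, where
$f$ is general of weight $\theta$ and $\nu$ is the Nakayama functor.

\begin{Cor}
\label{co:poly}
There are lattice polytopes $\Delta^\infty(\eta)$ and $\nabla^\infty(\theta)$
such that $\Delta(n\eta)=n\Delta^\infty(\eta)$ and
$\nabla(n\theta)=n\nabla^\infty(\theta)$ for all large $n$. Moreover
\[
\max_{z\in\Delta^\infty(\eta)}\{-\theta\cdot z\}
= e^\infty(\theta,\eta)
= \max_{w\in\nabla^\infty(\theta)}\{\eta\cdot w\}.
\]
\end{Cor}

In particular, for large $n$ the modules in $C(n\eta)$ have dimension vector
$n\mathbf{d}$, where $\mathbf{d}$ is the largest vertex of
$\Delta^\infty(\eta)$. Combining this with (\ref{e:hom}) and Theorem
\ref{th:main}, for all large $m$ and $n$ we have
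\[
{\rm hom}_A(C(m\theta),C(n\eta))
= mn\,\max_V\,\{\theta\cdot\mathbf{d}-\langle\theta,\eta\rangle_V\}.
\]

The closest earlier work lets one of the two arguments be general and keeps
the other fixed. Crawley-Boevey \cite{CB} found an asymptotic version of
(\ref{e:schofield}) for a fixed representation of a quiver, and Fei \cite{F}
proved the corresponding statement for general presentations and a fixed
module over any algebra. We use this statement as Lemma \ref{l:one}. Fei also
studied the equality of the two maxima in Corollary \ref{co:poly}, without
multiples, in connection with the Fock--Goncharov pairing. Our proof of
Theorem \ref{th:quad} adapts to two arguments the use of division algebras in
the `regularity lemma' of Ivanyos, Qiao and Subrahmanyam \cite{IQS}. The
algebras $V$ are built in the manner of the classical rings of quotients for
a torsion theory. The principal new step is Theorem \ref{th:base}, which is
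proved by perturbing a direct sum of general presentations.

These results do not answer the question in \cite{CBS} completely. They
concern only $\tau$-regular components, and for small multiples they give only
an inequality. Nor do they settle Demonet's conjecture on non-rigid weights;
we explain in \S\ref{s:demonet} what is missing.

All modules are finite-dimensional right modules, unadorned tensor products
of modules are over $A$, and $uf$ means $f$ followed by $u$. We prove Theorem
\ref{th:quad} and Corollary \ref{co:poly} first, then Theorem \ref{th:base},
and deduce the other two theorems from it. The last section contains some
examples.

\section{Proof of Theorem \ref{th:quad}}

Let $r(m,n)$ be the maximal rank of the map (\ref{e:E}) for
$f:P_1^m\to P_0^m$ and $g:Q_1^n\to Q_0^n$. Thus
\[
e(m\theta,n\eta)=mn\dim\Hom_A(P_1,Q_0)-r(m,n).
\]

\begin{Lem}
\label{l:div}
The numbers $r(m,n)$ and $e(m\theta,n\eta)$ are divisible by $mn$.
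\end{Lem}

\begin{proof}
We need a field $K\supseteq\field$ and central simple $K$-algebras $D_1,D_2$
of degrees $m,n$ such that $D=D_1\otimes_K D_2$ is a division algebra. Let
\[
L=\field(x_1,\dots,x_m,y_1,\dots,y_n),
\]
and let $\sigma_1$ and $\sigma_2$ permute the $x_i$ and the $y_j$ cyclically.
The skew polynomial ring $L[t_1,t_2;\sigma_1,\sigma_2]$, in which $t_1$ and
$t_2$ commute, is a domain and is finite over its centre. Inverting the
nonzero central elements gives a division algebra $D$ with centre
$K=L^{\langle\sigma_1,\sigma_2\rangle}(t_1^m,t_2^n)$. It is the tensor product
of the cyclic algebra $D_1$ generated by the $x_i$ and $t_1$, and the cyclic
algebra $D_2$ generated by the $y_j$ and $t_2$.

Choose bases $f_a$ of $\Hom_A(P_1,P_0)$ and $g_b$ of $\Hom_A(Q_1,Q_0)$, and
write $f=\sum f_a\otimes X_a^T$ and $g=\sum g_b\otimes Y_b$ with
$X_a\in\M_m(\field)$ and $Y_b\in\M_n(\field)$. Then (\ref{e:E}) is given by a
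block matrix, and each block is a fixed $\field$-linear combination of the
$mn\times mn$ matrices $X_a\otimes 1$ and $1\otimes Y_b$. Its maximal rank
does not change if the entries of the $X_a$ and $Y_b$ are allowed to lie in an
algebraic closure $\overline K$ of $K$.

Identify $D_1\otimes_K\overline K$ with $\M_m(\overline K)$ and
$D_2\otimes_K\overline K$ with $\M_n(\overline K)$. Since $K$ is infinite,
$D_1$ and $D_2$ are Zariski dense in these spaces. So the maximal rank is
attained with all $X_a$ in $D_1$ and all $Y_b$ in $D_2$. The blocks then lie
in $D$. Row and column operations over $D$ reduce the matrix to a block
diagonal one whose blocks are zero or the identity, so its rank is a multiple
of $mn$.
\end{proof}

Write $r(m,n)=mn\,\rho(m,n)$, so that $\rho(m,n)$ is an integer between $0$
and $c$. Given $f:P_1^{m+1}\to P_0^{m+1}$, let $f':P_1^m\to P_0^m$ be its
component between the first $m$ summands. The matrix of (\ref{e:E}) for
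$(f',g)$ is obtained from the one for $(f,g)$ by deleting a total of $cn$ rows
and columns. Every $f'$ arises in this way, so
\[
r(m,n)\le r(m+1,n)\le r(m,n)+cn .
\]
It follows that
\[
-\rho(m,n)\le (m+1)\bigl(\rho(m+1,n)-\rho(m,n)\bigr)\le c .
\]
If $m\ge c$, this forces $\rho(m+1,n)=\rho(m,n)$. The same argument applies to
$n$. Hence the integer $e(m\theta,n\eta)/mn$ takes a constant value
$e^\infty(\theta,\eta)$ for $m,n\ge c$.

Finally, taking direct sums of $l$ copies of $f$ and of $g$ shows that
$e(lm\theta,ln\eta)\le l^2e(m\theta,n\eta)$. For large $l$ this gives the
inequality in the theorem.

\section{Proof of Corollary \ref{co:poly}}
\label{s:poly}

For a module $X$, let $\Delta(X)$ be the convex hull of the dimension vectors
of the quotients of $X$, and put
\[
h_X(\theta)=\max\,\{-\theta\cdot z\mid z\in\Delta(X)\}.
\]
If $X'\to X\to X''\to 0$ is exact, then
$\Delta(X)\subseteq\Delta(X')+\Delta(X'')$. Indeed, for a quotient $Y$ of $X$,
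the image $Y'$ of $X'$ in $Y$ is a quotient of $X'$, and $Y/Y'$ is a quotient
of $X''$.

The next lemma is the result of \cite{CB} and \cite{F} mentioned in the
introduction. To have it in every characteristic, we deduce it from the
following theorem on noncommutative rank, see \cite{FR} and \cite{IQS}. If
$\mathcal B$ is a space of linear maps $U\to W$ between finite-dimensional
vector spaces, then for all large $m$ the maximal rank of an element of
$\mathcal B\otimes_\field\M_m(\field)$ is
\[
m\,\min_{U'\subseteq U}\,\{\dim U/U'+\dim\mathcal BU'\}.
\]

\begin{Lem}
\label{l:one}
Let $\theta=[P_0]-[P_1]$ and let $X$ be a module. For any $f:P_1^m\to P_0^m$,
the cokernel of
\[
\Hom_A(f,X):\Hom_A(P_0^m,X)\longrightarrow\Hom_A(P_1^m,X)
\]
has dimension at least $m\,h_X(\theta)$. Equality holds if $m$ is large and
$f$ is general.
\end{Lem}

\begin{proof}
If $Y$ is a quotient of $X$, then the cokernel for $X$ maps onto the cokernel
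for $Y$, which has dimension at least $-m\theta(Y)$. This gives the
inequality.

For the equality, take $U=\Hom_A(P_0,X)$ and $W=\Hom_A(P_1,X)$, and let
$\mathcal B$ consist of the maps induced by $\Hom_A(P_1,P_0)$. Given a
subspace $U'\subseteq U$, let $X'$ be the sum of the images of its elements.
Then $U'\subseteq\Hom_A(P_0,X')$, and $\mathcal BU'=\Hom_A(P_1,X')$ because
$P_1$ is projective. Therefore
\[
\dim W-\dim U/U'-\dim\mathcal BU'\le-\theta(X/X')\le h_X(\theta),
\]
and the quoted theorem applies.
\end{proof}

Let $\eta=[Q_0]-[Q_1]$. Since Grassmannians are projective, the maps
$g:Q_1^n\to Q_0^n$ whose cokernel has a quotient of a given dimension vector
form a closed set. Only finitely many dimension vectors occur. Thus
$\Delta(n\eta)$ is well defined, and
\begin{equation}
\label{e:semi}
\Delta(n\eta)\subseteq\Delta(\Coker g)
\end{equation}
for every $g$ of weight $n\eta$, with equality for general $g$.

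By (\ref{e:four}), the space $E(f,g)$ is the cokernel of
$\Hom_A(f,\Coker g)$. So Lemma \ref{l:one} and (\ref{e:semi}) show that, for
fixed $\theta$ and $n$ and all large $m$,
\begin{equation}
\label{e:support}
\max\,\{-\theta\cdot z\mid z\in\Delta(n\eta)\}=e(m\theta,n\eta)/m .
\end{equation}
By Lemma \ref{l:div} this number is divisible by $n$.

Let $z$ be a vertex of $\Delta(n\eta)$. We can choose $\theta$ such that the
maximum in (\ref{e:support}) is attained at $z$, both for $\theta$ and for
each $\theta+[P]$ with $P$ indecomposable projective. Subtracting, we see that
every coordinate of $z$ is divisible by $n$. Hence
$\Delta_n=\frac1n\Delta(n\eta)$ is a lattice polytope.

Applying (\ref{e:semi}) to direct sums gives $\Delta_{ln}\subseteq\Delta_n$
for all $l$ and $n$. As $\Delta_1$ contains only finitely many lattice
polytopes, one of the $\Delta_n$ is contained in all the others. Call it
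$\Delta^\infty(\eta)$. By (\ref{e:support}) and Theorem \ref{th:quad}, the
maximum of $-\theta\cdot z$ on $\Delta_n$ is at least $e^\infty(\theta,\eta)$,
with equality for large $n$. So the maximum on $\Delta^\infty(\eta)$ is
$e^\infty(\theta,\eta)$. Since $\Delta^\infty(\eta)$ is cut out by the
inequalities for finitely many $\theta$, we have
$\Delta_n=\Delta^\infty(\eta)$ for all large $n$.

For the assertions about $\nabla$, write $f^t=\Hom_A(f,A)$. Then
$E(f,g)\cong E(g^t,f^t)$, and $\Coker f^t$ is the vector space dual of
$\Ker\nu f$. Under the natural identification of weights, $g^t$ has weight
$-\eta$. So it suffices to apply what we have proved to the opposite algebra.

\section{Algebras associated to torsion-free modules}
\label{s:alg}

Fix a weight $\theta$. Let $\T$ be the class of modules all of whose quotients
$Y$ satisfy $\theta(Y)\ge 0$, and let $\F$ be the class of modules all of whose
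nonzero submodules $Y$ satisfy $\theta(Y)<0$. These form a torsion pair, see
\cite{BKT}, \S 3. We call their members \emph{torsion} and
\emph{torsion-free}, and denote the torsion submodule of $X$ by $t_\theta X$.

This agrees with the notation of the introduction. Namely, if $X'$ is a
submodule of $X$ and $X''$ is its image in $X/t_\theta X$, then
\[
\theta(X')=\theta(X'\cap t_\theta X)+\theta(X'')\le\theta(t_\theta X),
\]
and equality forces $X''=0$. So $X/t_\theta X$ maximizes $-\theta$ among the
quotients of $X$, and every other quotient which does so maps onto it. This
proves the following.

\begin{Lem}
\label{l:vertex}
Consider the face of $\Delta(X)$ on which $-\theta\cdot z$ is maximal. It has
a unique point with smallest coordinate sum. This point is a vertex of
$\Delta(X)$, and $X/t_\theta X$ is the only quotient of $X$ with this
dimension vector.
\end{Lem}

Let $Z$ be a torsion-free module and let $H(Z)=\End_\field(Z)^{\rm op}$. The
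module structure is a homomorphism $A\to H(Z)$. As a right $A$-module, $H(Z)$
is a direct sum of copies of $Z$, so it is torsion-free. Define $V(Z)$ to be
the inverse image in $H(Z)$ of the torsion submodule of $H(Z)/A$. Thus
\[
V(Z)\in\F,\qquad V(Z)/A\in\T,\qquad H(Z)/V(Z)\in\F .
\]

\begin{Lem}
\label{l:alg}
The subspace $V=V(Z)$ is a subalgebra of $H(Z)$, and it is admissible for
$\theta$. If $X$ and $Y$ are $V$-modules and $Y$ is torsion-free over $A$,
then every $A$-linear map $X\to Y$ is $V$-linear.
\end{Lem}

\begin{proof}
Let $v\in V$. Left multiplication by $v$ sends the image of $A$ into $V$, so
it induces a map of right $A$-modules $V/A\to H(Z)/V$. This goes from a torsion
module to a torsion-free module, so it is zero. Thus $vV\subseteq V$.
Admissibility follows from $V\in\F$ and $V/A\in\T$.

If $\phi:X\to Y$ is $A$-linear and $x\in X$, then
$v\mapsto\phi(xv)-\phi(x)v$ induces an $A$-linear map $V/A\to Y$. It vanishes
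for the same reason.
\end{proof}

The next lemma produces one finite-dimensional algebra which acts on a whole
class of modules of unbounded dimension. It depends on $\theta$ being
integral.

\begin{Lem}
\label{l:stable}
Let $\mathcal Z$ be a nonempty class of torsion-free modules which is closed
under direct sums. Then there is a module $Z_0$ in $\mathcal Z$ such that the
action of $A$ on every module in $\mathcal Z$ extends to an action of
$V(Z_0)$.
\end{Lem}

\begin{proof}
Let $Z_0$ and $Z$ be torsion-free. The image of $A$ in $H(Z_0\oplus Z)$ lies
in the subalgebra $H(Z_0)\times H(Z)$. The quotient of $H(Z_0\oplus Z)$ by
this subalgebra is a direct sum of copies of $Z_0$ and $Z$, so it is
torsion-free. Hence $V(Z_0\oplus Z)\subseteq H(Z_0)\times H(Z)$. The image of
$V(Z_0\oplus Z)$ in $H(Z_0)$ is torsion modulo $A$, so the first projection
induces a homomorphism
\[
\pi:V(Z_0\oplus Z)\longrightarrow V(Z_0).
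\]
Its kernel is torsion-free. Its cokernel is a quotient of $V(Z_0)/A$, so is
torsion. Therefore
\[
\theta(V(Z_0\oplus Z))=\theta(V(Z_0))+\theta(\Ker\pi)-\theta(\Coker\pi)
\le\theta(V(Z_0)),
\]
and the inequality is strict unless $\pi$ is injective.

The integers $\theta(V(Z))$ are bounded below. Indeed
$\theta(V(Z))\ge\theta(\overline A)$, where $\overline A$ is the image of $A$
in $H(Z)$, and there are only finitely many possibilities for
$\udim\overline A$. Choose $Z_0$ in $\mathcal Z$ with $\theta(V(Z_0))$
minimal, and subject to this with $\dim V(Z_0)$ minimal. For any $Z$ in
$\mathcal Z$ the inequality above is then an equality. So $\pi$ is injective,
and by the second minimality it is an isomorphism. Composing $\pi^{-1}$ with
the projection to $H(Z)$ gives the required action on $Z$.
\end{proof}

\section{Proof of Theorem \ref{th:base}}
\label{s:base}

Fix $\theta$ and $\eta$, and write $\Delta=\Delta^\infty(\eta)$. Any
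presentation $g$ of weight $n\eta$, with $n\ge1$, satisfies
$\Delta(\Coker g)\supseteq n\Delta$. We call $g$ \emph{tight} if equality
holds. By Corollary \ref{co:poly}, a general $g$ is tight when $n$ is large.
We prove the assertion of the theorem for every tight $g$.

For a tight $g$ with cokernel $M$, put $Z_g=M/t_\theta M$. By Lemma
\ref{l:vertex} there is a vertex $z$ of $\Delta$, independent of $g$ and $n$,
such that $Z_g$ is the unique quotient of $M$ of dimension vector $nz$.

\begin{Lem}
\label{l:tri}
Let $g:R_1\to R_0$ and $g':R_1'\to R_0'$ be tight, of weights $n\eta$ and
$n'\eta$, and let $w:R_1\to R_0'$ be any map. Then
\[
g''=\begin{pmatrix} g' & -w\\ 0 & g\end{pmatrix}:
R_1'\oplus R_1\longrightarrow R_0'\oplus R_0
\]
is tight. The inclusion of $R_0'$ and the projection to $R_0$ induce an exact
sequence
\[
0\longrightarrow Z_{g'}\longrightarrow Z_{g''}\longrightarrow Z_g
\longrightarrow 0 .
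\]
\end{Lem}

\begin{proof}
The exact sequence $\Coker g'\to\Coker g''\to\Coker g\to 0$ shows that
$\Delta(\Coker g'')\subseteq(n'+n)\Delta$, so $g''$ is tight. Let $Y$ be the
image of $\Coker g'$ in $Z_{g''}$. Then $Z_{g''}/Y$ is a quotient of
$\Coker g$. The dimension vectors of $Y$ and $Z_{g''}/Y$ lie in $n'\Delta$ and
$n\Delta$, and their sum is $(n'+n)z$. Since $z$ is a vertex of $\Delta$, they
are $n'z$ and $nz$. By uniqueness, $Y=Z_{g'}$ and $Z_{g''}/Y=Z_g$.
\end{proof}

Taking $w=0$, we see that the class of modules $Z_g$ with $g$ tight is closed
under direct sums. Let $Z_0$ be the member of this class given by Lemma
\ref{l:stable}, and put $H=H(Z_0)$ and $V=V(Z_0)$. Then $V$ is admissible for
$\theta$, every $Z_g$ is a $V$-module, and all $A$-linear maps between these
modules are $V$-linear by Lemma \ref{l:alg}.

Now fix a tight $g:R_1\to R_0$. The surjection $R_0\to Z_g$ extends to a
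$V$-linear surjection $R_0\otimes V\to Z_g$. Let $K$ be its kernel. Then
$g\otimes1$ is a map $R_1\otimes V\to K$, and we must show that it is an
isomorphism. Define $\gamma:R_1\to K$ by $\gamma(x)=g(x)\otimes 1$.

\begin{Lem}
\label{l:extend}
The cokernel of $\gamma$ is torsion. If $g'$ is tight, then every $A$-linear
map $u:R_1\to Z_{g'}$ factors through $\gamma$.
\end{Lem}

\begin{proof}
Let $K_0$ be the image in $K$ of the kernel of $R_0\to Z_g$. Then
$K_0/\Ima\gamma$ is a quotient of $t_\theta(\Coker g)$, so it is torsion. The
image of $R_0$ in $R_0\otimes V$ maps onto $Z_g$ and meets $K$ in $K_0$. So
$K/K_0\cong R_0\otimes(V/A)$. This is torsion too, as $R_0$ is projective. The
first assertion follows.

For the second, write $g':R_1'\to R_0'$ and lift $u$ to a map $w:R_1\to R_0'$.
Form $g''$ as in Lemma \ref{l:tri}, and let $\sigma:R_0\to Z_{g''}$ be the
restriction of the surjection $R_0'\oplus R_0\to Z_{g''}$. Then $\sigma$ lifts
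the map $R_0\to Z_g$. For $x\in R_1$ the element $(-w(x),g(x))$ lies in the
image of $g''$, so $\sigma g=u$, where we regard $Z_{g'}$ as a submodule of
$Z_{g''}$.

As $g''$ is tight, $Z_{g''}$ is a $V$-module, so $\sigma$ extends to a
$V$-linear map $R_0\otimes V\to Z_{g''}$. Since $Z_{g''}\to Z_g$ is
$V$-linear, this extension lifts $R_0\otimes V\to Z_g$. It therefore restricts
to a map $K\to Z_{g'}$, whose composition with $\gamma$ is $u$.
\end{proof}

The $A$-module $R_1\otimes H$ is a summand of a direct sum of copies of $Z_0$.
So by Lemma \ref{l:extend} there is an $A$-linear map
$\rho:K\to R_1\otimes H$ with
\[
\rho\gamma(x)=x\otimes 1\qquad(x\in R_1).
\]
It induces a map from the torsion module $\Coker\gamma$ to the torsion-free
module $R_1\otimes(H/V)$. Hence $\rho$ takes its values in $R_1\otimes V$.

The endomorphism $\rho\circ(g\otimes 1)$ of $R_1\otimes V$ is $V$-linear by
Lemma \ref{l:alg}. It fixes each $x\otimes 1$, so it is the identity. Thus
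$g\otimes 1$ is injective and
\[
K=\Ima(g\otimes 1)\oplus\Ker\rho .
\]
Now $\Ker\rho$ is isomorphic to a quotient of $\Coker\gamma$, so it is
torsion. It is also a submodule of $R_0\otimes V$, which is torsion-free. So
$\Ker\rho=0$, and
\begin{equation}
\label{e:res}
0\longrightarrow R_1\otimes V\longrightarrow R_0\otimes V\longrightarrow Z_g
\longrightarrow 0
\end{equation}
is exact, as required.

\section{Proof of Theorem \ref{th:main}}

By adjunction, $\langle\theta,[Q]\rangle_V=\theta(Q\otimes V)$ for any
projective module $Q$ and any homomorphism $A\to V$. Let $g:R_1\to R_0$ be
tight of weight $n\eta$, with cokernel $M$. By Corollary \ref{co:poly} and
Lemma \ref{l:vertex},
\[
n\,e^\infty(\theta,\eta)=h_M(\theta)=-\theta(Z_g).
\]
For the algebra $V$ of \S\ref{s:base}, the sequence (\ref{e:res}) gives
$\theta(Z_g)=n\langle\theta,\eta\rangle_V$. Thus
$e^\infty(\theta,\eta)=-\langle\theta,\eta\rangle_V$.

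Now let $V$ be any algebra which is admissible for $\theta$. The inequalities
in the definition of admissibility also hold for submodules of direct sums of
copies of $V$, and for quotients of direct sums of copies of $V/A$. The kernel
of $g\otimes 1$ is a submodule of $R_1\otimes V$, so
\[
\theta(M\otimes V)=n\langle\theta,\eta\rangle_V+\theta(\Ker(g\otimes 1))
\le n\langle\theta,\eta\rangle_V .
\]
Let $Y$ be the image of $M\to M\otimes V$. Then $(M\otimes V)/Y$ is a quotient
of $R_0\otimes(V/A)$, so $\theta(Y)\le\theta(M\otimes V)$. Since $Y$ is a
quotient of $M$, we obtain
\[
n\,e^\infty(\theta,\eta)=h_M(\theta)\ge-\theta(Y)\ge
-n\langle\theta,\eta\rangle_V ,
\]
which completes the proof.

\section{Proof of Theorem \ref{th:kac}}

First suppose that $\theta$ is rigid. Let $f:P_1\to P_0$ have weight $\theta$
and $E(f,f)=0$, and put $M=\Coker f$. Let $V$ be admissible for $\theta$, with
$\theta_V\ne 0$. We show that $\langle\theta,\theta\rangle_V>0$.

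For each $m$, the direct sum of $m$ copies of $f$ has a dense orbit. So by
Lemma \ref{l:one}, the cokernel of $\Hom_A(f,X)$ has dimension $h_X(\theta)$
for every module $X$. In particular this map is surjective if $\theta\ge 0$ on
all quotients of $X$, and it is injective if $\theta\le 0$ on all submodules
of $X$.

Regard $f\otimes 1$ as a complex of projective $V$-modules. Its endomorphism
complex is concentrated in degrees $-1,0,1$, and has Euler characteristic
$\langle\theta,\theta\rangle_V$. The cohomology in degree $-1$ is contained in
the kernel of $\Hom_A(f,P_1\otimes V)$, so it is zero. The cohomology in
degree $1$ is the cokernel of $\Hom_A(f,M\otimes V)$. This is zero as well,
because the sequence
\[
M\longrightarrow M\otimes V\longrightarrow M\otimes(V/A)\longrightarrow 0
\]
is exact, and $\Hom_A(f,-)$ is surjective for the two outer modules. Thus
$\langle\theta,\theta\rangle_V$ is the dimension of the endomorphism algebra
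of $f\otimes 1$ in the homotopy category. Since $\theta_V\ne 0$, the map
$f\otimes 1$ is not invertible, so this dimension is positive.

Conversely, suppose that $\theta$ is not rigid. Then no positive multiple
$n\theta$ is rigid. For the weights of the distinct indecomposable summands of
a rigid presentation are part of a $\mathbb Z$-basis of $K_0({\rm proj}\,A)$,
by \cite{AIR}, Theorems 2.10 and 5.1. If $n\theta$ were rigid, all their
multiplicities would be divisible by $n$, and $\theta$ would be rigid.

Let $\theta'=N\theta-[A]$, so that $\theta'(X)=N\theta(X)-\dim X$. Take $N$ so
large that every vertex of $\Delta^\infty(\theta)$ which maximizes
$-\theta'\cdot z$ also maximizes $-\theta\cdot z$. Apply \S\ref{s:base} to the
pair $(\theta',\theta)$ in place of $(\theta,\eta)$, and let $V$ and $Z_g$ be
the resulting algebra and modules.

Each $Z_g$ maximizes $-\theta$ among the quotients of $\Coker g$, so
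$\theta\le 0$ on its submodules. The same is true of $V$, which embeds in a
direct sum of copies of $Z_0$. Every quotient $Y$ of $V/A$ has
$\theta'(Y)\ge 0$, and hence $\theta(Y)\ge 0$. So $V$ is admissible for
$\theta$. If $g$ is tight of weight $n\theta$, then (\ref{e:res}) gives
\begin{equation}
\label{e:diag}
\langle\theta,\theta\rangle_V=\theta(Z_g)/n=-e^\infty(\theta,\theta)\le 0 .
\end{equation}

If $\theta_V=0$, then the two projective $V$-modules in (\ref{e:res}) have the
same dimension, so all the $Z_g$ are zero. We show that this is impossible. It
would give $e^\infty(\theta,\theta)=0$. For large $n$ we could then choose
presentations $f$ and $g$ of weight $n\theta$, with $f$ tight and $E(f,g)=0$.
Dualizing (\ref{e:four}) shows that
\[
E(f,g)^*\cong\Hom_A(\Coker g,\Ker\nu f).
\]
So for every submodule $Y$ of $\Ker\nu f$ the map $\Hom_A(g,Y)$ is injective,
and $\theta(Y)\le 0$. On the other hand, $Z_f=0$ means that every quotient $Y$
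of $\Coker f$ satisfies $N\theta(Y)\ge\dim Y$. Hence every map
$\Coker f\to\Ker\nu f$ has zero image, that is, $E(f,f)=0$. Thus $n\theta$ is
rigid, a contradiction. This proves (i).

For (ii), by (\ref{e:diag}) we must show that
$p(m\theta)=m^2e^\infty(\theta,\theta)+O(m)$. We have
\[
p(m\theta)\ge e(m\theta,m\theta)\ge m^2e^\infty(\theta,\theta).
\]
Let $c\ge 1$ be the number in Theorem \ref{th:quad} for the pair
$(\theta,\theta)$. For $m\ge c$ write $m=m_1+\dots+m_t$ with $c\le m_i<2c$.
Choose a general tuple of presentations $f_i$ of weights $m_i\theta$, and let
$f$ be their direct sum. Then
$\dim E(f_i,f_j)=m_im_j\,e^\infty(\theta,\theta)$ for $i\ne j$, while
$\dim E(f_i,f_i)\le cm_i^2$. Therefore
\[
p(m\theta)\le\dim E(f,f)\le m^2e^\infty(\theta,\theta)+2c^2m .
\]

\section{Remarks and examples}

\subsection{}
\label{s:A2}
The maximum in Theorem \ref{th:main} need not be attained by a quotient of
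$A$. Let $A$ be the algebra of upper triangular $2\times 2$ matrices. It has a
simple projective module $S$ and an indecomposable projective module
$P\supset S$ of dimension $2$. Take $\theta=[P]-2[S]$ and $\eta=2[P]-[S]$, so
that
\[
\theta(S)=-2,\qquad\theta(P)=-1,\qquad\theta(P/S)=1 .
\]
The general module in $C(n\eta)$ is $P^n\oplus(P/S)^n$, so
$e^\infty(\theta,\eta)=1$. The quotients of $A$ which are admissible for
$\theta$ are $A$, $\End_\field(S)$ and $0$. They give the values $0$, $-2$ and
$0$ for $-\langle\theta,\eta\rangle_V$. The value $1$ is attained by
$V=\M_2(\field)$, for which $V\cong P^2$ and $V/A\cong P/S$ as right
$A$-modules.

\subsection{}
\label{s:skew}
Multiples cannot be avoided. This is the familiar phenomenon of skew-symmetric
$3\times 3$ matrices, compare \cite{FR} and \cite{F}. Let $A$ be the algebra
of lower triangular $3\times 3$ matrices whose $(i,j)$ entry lies in the
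exterior power $\Lambda^{i-j}\field^3$, and let $P(i)$ be the projective module
given by the $i$th row. Take $\theta=-[P(1)]$ and $\eta=[P(3)]-[P(2)]$. Then
$e(\theta,n\eta)$ is the corank of
\[
\begin{pmatrix} 0 & X & Y\\ -X & 0 & Z\\ -Y & -Z & 0\end{pmatrix}
\]
for general $n\times n$ matrices $X,Y,Z$. For $n=1$ it is $1$. If $Z$ is the
identity, the corank is that of $XY-YX$, which can be invertible when
$n\ge 2$. Thus $e(\theta,\eta)=1$ but $e^\infty(\theta,\eta)=0$.

\subsection{}
Theorem \ref{th:quad} limits how far this can go. If $e(m\theta,n\eta)$
vanishes for one pair $m,n\ge 1$, then it vanishes for all $m,n\ge c$.
Suppose that $e^\infty(\theta,\eta)=e^\infty(\eta,\theta)=0$. Then
${\rm ext}^1_A$ vanishes in both directions between $C(m\theta)$ and
$C(n\eta)$ for all large $m$ and $n$. So
$\overline{C(m\theta)\oplus C(n\eta)}$ is an irreducible component by
\cite{CBS}, Theorem 1.2.

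\subsection{}
\label{s:demonet}
Demonet's conjecture states that if every weight is rigid, then $A$ is
$\tau$-tilting finite. Mousavand and Paquette \cite{MP} have shown that it
implies the second brick-Brauer--Thrall conjecture. A $\tau$-tilting infinite
algebra has a real weight $\alpha\in K_0({\rm proj}\,A)\otimes\mathbb R$ which
lies outside its $g$-vector fan, and the problem is to find an integral one.

The definition of admissibility makes sense for $\alpha$. Suppose that some
finite-dimensional $V$ is admissible for $\alpha$, with $\alpha_V\ne 0$ and
$\langle\alpha,\alpha\rangle_V\le 0$. Then $A$ has a non-rigid integral
weight. Indeed, the real weights for which $V$ is admissible form a rational
polyhedral cone, and $\alpha$ lies in the relative interior of one of its
faces. If the quadratic form of $V$ is negative at some point of this face,
then it is negative at a rational point. If not, then $\alpha$ lies in the
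radical of its restriction to the span of the face. This radical is a rational
subspace, so it contains a rational point $\theta$ of the face with
$\theta_V\ne 0$. In either case Theorem \ref{th:kac}(i) applies after clearing
denominators.

Thus the conjecture would follow if the algebra in Theorem \ref{th:kac}(i)
could be found for real weights outside the fan. We do not know whether this
is possible. The proof of Lemma \ref{l:stable} breaks down, since the real
numbers $\alpha(V(Z))$ are bounded below but might not attain their infimum.

\end{document}
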